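# Cliques in automatic and ω-automatic graphs, and the undecidability of recognizable separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the infinite clique problem for ω-automatic graphs is undecidable, which settles a problem going back to Kuske (2010). The existence of an infinite, an uncountable, and a perfect clique are each $\Pi^0_1$-complete. The same construction shows that separability of automatic relations by a recognizable relation is undecidable, as conjectured by Barceló, Figueira and Morvan. It also refutes their conjecture that boundedness of cliques in automatic graphs is decidable. Finally, we show that an ω-automatic graph with an infinite clique has a largest clique size, which is $\aleph_0$, $\aleph_1$ or $2^{\aleph_0}$. For one explicit graph, having a clique of size continuum is equivalent to the continuum hypothesis.

## 1. Introduction

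A relation on finite words is *automatic* (or synchronous) if it is accepted by a finite automaton that reads its arguments in parallel. Using Büchi automata on infinite words gives the *ω-automatic* relations. A binary relation is *recognizable* if it is a finite union of products of regular languages.

A *graph* is a symmetric irreflexive relation. An *infinite clique* of an arbitrary relation $E$ is a sequence of distinct elements $x_0,x_1,\dots$ with $(x_i,x_j)\in E$ for all $i<j$. A set of ω-words is *perfect* if it is nonempty, closed, and has no isolated point. Perfect sets have size $2^{\aleph_0}$.

### Previous results

**Cliques.** For automatic relations the infinite clique problem is decidable [R, KL] and NL-complete [BHLLN, BGLZ]. The optimal algorithms for deciding whether an automatic relation is recognizable rest on this fact.

For ω-automatic relations, decidability was known for complements of equivalence relations. Löding and Spinrath [LS] gave a double exponential algorithm for this case, and Bergsträßer and Ganardi [BG] proved it NL-complete. The latter describe the general case as a longstanding open problem, referring to Kuske [Ku].

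On the uncountable side, an ω-automatic equivalence relation has countably many or $2^{\aleph_0}$ classes, and one can decide which [KRB]. Every uncountable ω-automatic graph has a clique or an anticlique of size $2^{\aleph_0}$ [Ku].

**Separability.** The *recognizable separability problem* generalizes the membership problem for recognizable relations. Given automatic relations $R_1,R_2$, it asks whether some recognizable relation contains $R_1$ and is disjoint from $R_2$.

Barceló, Figueira and Morvan [BFM] showed that this problem is equivalent to *regular colourability*: does a given automatic graph have a proper colouring with finitely many colours, each colour class being regular? They proved undecidability when the number of colours is fixed and at least two. Cuvelier and Morvan [CM] extended this to a dichotomy for homomorphisms into any fixed finite structure. The unrestricted problem was left open. Section 7 of [BFM] conjectures that it is undecidable, and also conjectures that it is decidable whether an automatic graph has cliques of bounded size.

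### New results

**Theorem A.** The following problems are $\Sigma^0_1$-complete, and hence undecidable:

1. recognizable separability of automatic relations, even when $R_2$ is equality;
2. regular colourability of automatic graphs;
3. whether the cliques of an automatic graph have bounded finite size.

It is also undecidable whether an automatic graph has finite chromatic number.

**Theorem B.** Given a Büchi automaton for a graph, each of the following questions is $\Pi^0_1$-complete, and hence undecidable:

1. Is there an infinite clique?
2. Is there an uncountable clique?
3. Is there a perfect clique?

The first question is also $\Pi^0_1$-complete for arbitrary ω-automatic binary relations.

The upper bounds are not immediate, since these questions quantify over infinite sets of infinite words.

**Theorem C.**

1. Every ω-automatic graph with a clique of size $\aleph_2$ has a perfect clique.
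2. There is an ω-automatic graph $H$ that has a clique of size $\aleph_1$, but no larger clique and no perfect clique.

Thus, if an ω-automatic graph has an infinite clique, its largest clique size exists and is $\aleph_0$, $\aleph_1$ or $2^{\aleph_0}$. All three values occur: complete graphs give the first and the last. By contrast, Borel relations can consistently contain squares of size $\aleph_\alpha$, for any countable $\alpha$, without containing a perfect square [Sh].

The graph $H$ has a clique of size $2^{\aleph_0}$ if and only if the continuum hypothesis (CH) holds. So this property of one fixed automaton is independent of ZFC. The existence of a clique of size $2^{\aleph_0}$ is nevertheless always a $\Pi^0_1$-complete problem. It is question B(2) if CH holds and question B(3) otherwise.

**Conventions.** We work in ZFC. We use Büchi's theorems that MSO-definable sets of finite or infinite words are effectively regular. In particular, automatic relations are effectively closed under first-order definitions.

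Some authors allow several words to name the same vertex. Pulling the edge relation back to words does not change the possible sizes of cliques, so our results on clique sizes cover those presentations too.

## 2. Turning walks into cliques

The difficulty in encoding a computation by a clique is that every subset of a clique is again a clique. No member can therefore demand that its successor configuration be present. We get around this by letting each vertex carry many configurations. The edge relation forces a nested sequence of intervals, and inside the innermost interval the members of the clique carry consecutive configurations.

Let $S\subseteq\Gamma^+\times\Gamma^+$ be a length-preserving automatic relation, and let $I\subseteq\Gamma^+$ be regular and nonempty. For $c\in\Gamma^+$ put

$$\operatorname{ht}(c)=\sup\{n:\text{there is a walk } c=d_1\,S\,d_2\,S\cdots S\,d_n\},$$

and let $\ell=\sup_{c\in I}\operatorname{ht}(c)\in\{1,2,\dots,\infty\}$.

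**Theorem 1.** From $S$ and $I$ one can compute a regular language $V$ and an irreflexive, length-preserving automatic relation $R\subseteq V\times V$ with the following properties.

- **(a)** For every finite $n\le\ell$ there are $x^1,\dots,x^n\in V$ with $x^i\,R\,x^j$ for all $i<j$.
- **(b)** If $\ell<\infty$, there is a map $\rho:V\to\{1,\dots,\ell\}$ with regular fibres such that $x\,R\,y$ implies $\rho(x)>\rho(y)$.

*Proof.* Add two separator letters to $\Gamma$, a comma and a semicolon. Consider words

$$x=x_1\sigma_1x_2\sigma_2\cdots x_m\sigma_m,$$

where the *blocks* $x_b$ lie in $\Gamma^+$, the $\sigma_b$ are separators, and $\sigma_m$ is a semicolon. The semicolons divide the index set $\{1,\dots,m\}$ into nonempty intervals, which we call the *epochs* of $x$. Let $V$ be the set of such words that have an epoch all of whose blocks lie in $I$.

Two words of $V$ are *aligned* if they have separators, of either kind, at the same positions. Define $x\,R\,y$ to hold if $x$ and $y$ are distinct and aligned, and

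> for every epoch $A$ of $x$ there is an epoch $B\subseteq A$ of $y$ such that $x_b\,S\,y_b$ for all $b\in B$.

This is an MSO property of the two words read in parallel. So $R$ is effectively automatic.

**(a)** Take a walk $d_1\,S\cdots S\,d_n$ with $d_1\in I$. All the $d_i$ have the same length. Index the blocks by the tuples $t=(t_1,\dots,t_n)$ with $1\le t_j\le j$, in lexicographic order. The word $x^j$ has block $d_{t_j}$ at index $t$. Its epochs are the sets of indices obtained by fixing $(t_1,\dots,t_j)$. For $n=3$ the words are:

```
x¹ =  d1 , d1 , d1 , d1 , d1 , d1 ;
x² =  d1 , d1 , d1 ; d2 , d2 , d2 ;
x³ =  d1 ; d2 ; d3 ; d1 ; d2 ; d3 ;
```

The words $x^j$ are aligned. They are distinct, since $x^j$ has $j!$ epochs. They lie in $V$, since each has an epoch with $t_j=1$.

Let $i<j$, and let $A$ be the epoch of $x^i$ given by $(t_1,\dots,t_i)$. Since $t_i+1\le i+1\le j$, this tuple extends to some $(t_1,\dots,t_j)$ with $t_j=t_i+1$. The extension defines an epoch $B\subseteq A$ of $x^j$. Throughout $B$, the word $x^i$ has block $d_{t_i}$ and $x^j$ has block $d_{t_i+1}$. Hence $x^i\,R\,x^j$.

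**(b)** Define

$$\rho(x)=\min_{A\text{ epoch of }x}\ \max_{b\in A}\ \operatorname{ht}(x_b).$$

By the definition of $V$ we have $1\le\rho(x)\le\ell$. Suppose $x\,R\,y$. Let $A$ attain the minimum for $x$, and let $B\subseteq A$ be given by the definition of $R$. For every $b\in B$,

$$\operatorname{ht}(y_b)+1\le\operatorname{ht}(x_b)\le\rho(x).$$

Therefore $\rho(y)<\rho(x)$.

For each $j$, the set $L_j=\{c:\operatorname{ht}(c)\le j\}$ is first-order definable from $S$, and hence regular. We have $\rho(x)\le j$ exactly when some epoch of $x$ has all its blocks in $L_j$. This is a regular condition, so the fibres of $\rho$ are regular. ∎

Consequently the clique number, the chromatic number and the regular chromatic number of the graph $G=R\cup R^{-1}$ are all equal to $\ell$.

## 3. Undecidability

Let $\mathcal T$ be a deterministic Turing machine with a one-way infinite tape. Encode a configuration on the first $m$ cells as a word of length $m$, with the state attached to the scanned cell. Let $I$ consist of the initial configurations on blank tape, for all $m\ge1$. Let $S$ relate a configuration to its successor of the same length, provided the head stays within these cells.

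If $\mathcal T$ halts after $t$ steps, then $\ell\le t+1$. Otherwise $\ell=\infty$. Let $V$, $R$ and $G$ be given by Theorem 1, and regard words outside $V$ as isolated vertices of $G$.

### Proof of Theorem A

If $\mathcal T$ halts, then $G$ has a finite regular colouring. If it does not, then $G$ has arbitrarily large finite cliques and so has no finite colouring at all. This proves hardness of (2) and (3), and the statement about chromatic number.

For (1) we use the observation of [BFM] that $G$ is regularly colourable if and only if it is separable from equality. A regular colouring $C_1,\dots,C_k$ gives the separator $\bigcup_{i\ne j}C_i\times C_j$. Conversely, given a separator $\bigcup_i A_i\times B_i$, colour $x$ by $\{i:x\in A_i\}$. If an edge $(x,y)\in A_i\times B_i$ had equally coloured ends, then $(y,y)\in A_i\times B_i$, which is impossible.

All three problems are in $\Sigma^0_1$. One enumerates candidate separators, colourings or bounds, and checks each candidate by deciding a first-order sentence. ∎

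Theorem A also strengthens Kopczyński's theorem [Ko] that regular separability of visibly pushdown languages is undecidable. Write $\bar v$ for the copy of $v$ over a disjoint alphabet.

**Corollary 2.** It is undecidable whether the language of a deterministic one-turn visibly pushdown automaton can be separated by a regular language from the palindrome language $\{\operatorname{rev}(u)\bar u\}$.

*Proof.* As in [CCG], let $L_Q=\{\operatorname{rev}(u)\bar v:(u,v)\in Q\}$ for a relation $Q$. An automaton for $L_G$ pushes $\operatorname{rev}(u)$, then pops it while simulating a DFA for $G$.

If $Q$ is recognizable, then $L_Q$ is regular. If $K$ is regular, then $\{(u,v):\operatorname{rev}(u)\bar v\in K\}$ is recognizable. So regular separability of $L_G$ from $L_=$ is equivalent to recognizable separability of $G$ from equality. ∎

### The lower bounds in Theorem B

Take a new letter $\#$. Let $E_\to$ consist of the pairs

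$$(u_1\#u_2\#\cdots,\ v_1\#v_2\#\cdots)$$

such that $u_m,v_m\in V$ and $|u_m|=|v_m|$ for all $m$, and $u_m\,R\,v_m$ for all but finitely many $m$. Then $E=E_\to\cup E_\to^{-1}$ is an ω-automatic graph, computable from $\mathcal T$.

Suppose $\mathcal T$ halts. The number $\limsup_m\rho(u_m)\in\{1,\dots,\ell\}$ strictly decreases along $E_\to$. So every clique of $E$ has at most $\ell$ elements.

Suppose $\mathcal T$ does not halt. For each $m\ge1$, Theorem 1(a) gives words $x^\sigma\in V$ of equal length, indexed by $\sigma\in\{0,1\}^m$, with $x^\sigma\,R\,x^\tau$ whenever $\sigma<_{\rm lex}\tau$. Map $\alpha\in\{0,1\}^\omega$ to

$$x^{\alpha[0,1)}\#\,x^{\alpha[0,2)}\#\,x^{\alpha[0,3)}\#\cdots.$$

This map is continuous, and it sends each pair $\alpha<_{\rm lex}\beta$ to a pair in $E_\to$. It is therefore injective, and its image is a perfect clique.

Hence all three questions of Theorem B are $\Pi^0_1$-hard. ∎

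## 4. Upper bounds for infinite and uncountable cliques

Fix an ω-automatic relation $E\subseteq\Sigma^\omega\times\Sigma^\omega$. By removing the diagonal we may assume that $E$ is irreflexive.

### 4.1 Types and good positions

Let $h:(\Sigma\times\Sigma)^+\to M$ be the transition profile morphism of a Büchi automaton for $E$, onto a finite semigroup $M$. It records which pairs of states are joined by a run on a word, and which by a run through a final state. For nonempty words $u,v$ of equal length, we call $h(u,v)$ their *type*.

If a pair of ω-words is cut into finite factors, its membership in $E$ depends only on the sequence of types of the factors. Call $(s,e)\in M^2$ *accepting* if the sequence $s,e,e,\dots$ gives membership in $E$. This is decidable by testing one ultimately periodic word.

We use the usual Ramsey factorization in a form that handles many pairs at once. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. "For most $p$" means "for all $p$ in some member of $\mathcal U$". Finitely many statements that each hold for most $p$ hold simultaneously for arbitrarily large $p$.

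For $x,y\in\Sigma^\omega$ and $p<q$, write $h_{p,q}(x,y)=h(x[p,q),y[p,q))$. Define

$$s(x,y)=\lim_{p\to\mathcal U}h_{0,p}(x,y),\qquad e(x,y)=\lim_{p\to\mathcal U}\ \lim_{q\to\mathcal U}h_{p,q}(x,y).$$

The limits exist because $M$ is finite. Call $p>0$ *good* for $(x,y)$ if

$$h_{0,p}(x,y)=s(x,y)\quad\text{and}\quad h_{p,q}(x,y)=e(x,y)\ \text{ for most }q.$$

**Lemma 3.** Most positions are good for $(x,y)$. Moreover, $s(x,y)e(x,y)=s(x,y)$, and $(x,y)\in E$ if and only if $(s(x,y),e(x,y))$ is accepting.

*Proof.* The first claim restates the definition of the limits. It lets us choose good positions $p_0<p_1<\cdots$ with $h_{p_i,p_{i+1}}(x,y)=e(x,y)$ for all $i$. This factorization gives the other two claims. ∎

### 4.2 Schemes and compactness

A *scheme* is a computable sequence consisting of:

- finite nonempty sets $N_0,N_1,\dots$ of nodes;
- parent maps $\pi:N_{k+1}\to N_k$;
- for each $k$, a set of ordered pairs from $N_{k+1}$, called *quiet*.

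A *thread* is a sequence $\alpha=(\alpha_k)$ with $\alpha_k\in N_k$ and $\pi\alpha_{k+1}=\alpha_k$. Write $\alpha\lhd\beta$ if $(\alpha_k,\beta_k)$ is quiet for all but finitely many $k$.

A *realization* of the scheme in $E$ assigns to each level $k$ nonempty words $y_k(v)$ of a common length, for $v\in N_k$, and labels $\lambda_k:N_k^2\to M$. Put

$$w_0(v)=y_0(v),\qquad w_{k+1}(v)=w_k(\pi v)\,y_{k+1}(v).$$

For every quiet pair $(u,v)$ in $N_{k+1}$ we require:

- **(R1)** $h(y_{k+1}(u),y_{k+1}(v))=\lambda_{k+1}(u,v)=\lambda_k(\pi u,\pi v)$.
- **(R2)** The pair $\big(h(w_k(\pi u),w_k(\pi v)),\ \lambda_k(\pi u,\pi v)\big)$ is accepting.

**Lemma 4.** Fix a scheme.

1. A realization assigns to each thread $\alpha$ an ω-word $x_\alpha$ such that $\alpha\lhd\beta$ implies $(x_\alpha,x_\beta)\in E$.
2. The existence of a realization is a $\Pi^0_1$ property of the automaton for $E$.

*Proof.* (1) Let $x_\alpha=y_0(\alpha_0)y_1(\alpha_1)\cdots$. Suppose $(\alpha_j,\beta_j)$ is quiet for all $j>k$. By (R1), all factors of $(x_\alpha,x_\beta)$ after level $k$ have type $\lambda_k(\alpha_k,\beta_k)$. By (R2), the pair is in $E$.

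(2) For a finite set $N$, consider the matrices $(h(y(u),y(v)))_{u,v\in N}$ that arise from families $(y(v))_{v\in N}$ of nonempty words of equal length. Under the entrywise product, they form the subsemigroup of $M^{N\times N}$ generated by the matrices of families of single letters. This set is finite and computable.

Conditions (R1) and (R2) at a given level depend only on the matrices and labels up to that level. So the finite sequences of matrices and labels that satisfy the conditions form a finitely branching tree with computable levels. A realization exists exactly when this tree has an infinite branch. By König's lemma, this holds exactly when every level of the tree is nonempty. ∎

### 4.3 Infinite cliques

Let $N_k=\{0,\dots,k-1,\infty\}$. The parent map $N_{k+1}\to N_k$ sends $k$ to $\infty$ and fixes the other nodes. The quiet pairs of $N_{k+1}$ are the pairs $(i,j)$ with $i<j<k$.

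**Proposition 5.** $E$ has an infinite clique if and only if this scheme has a realization in $E$.

*Proof.* Let $\alpha^i$ be the thread that is eventually equal to $i$. Then $\alpha^i\lhd\alpha^j$ for $i<j$. By Lemma 4 and irreflexivity, a realization gives an infinite clique.

Conversely, take an infinite clique. By compactness of $\Sigma^\omega$ we may pass to a subsequence that converges to some $x_\infty$. We choose members $x_0,x_1,\dots$ of this sequence, in order, and positions $1=p_0<p_1<\cdots$, such that $p_k$ is good for all pairs among $x_0,\dots,x_{k-1}$.

Given $p_k$, choose $x_k$ agreeing with $x_\infty$ on $[0,p_k)$. Then choose $p_{k+1}>p_k$ that is good for all pairs among $x_0,\dots,x_k$ and satisfies

$$h_{p_k,p_{k+1}}(x_i,x_j)=e(x_i,x_j)\qquad\text{for all }i<j<k.$$

Put $w_k(v)=x_v[0,p_k)$ and $\lambda_k(u,v)=e(x_u,x_v)$. Each $w_{k+1}(v)$ extends $w_k(\pi v)$, which determines the words $y_k(v)$. Condition (R1) holds by the choice of $p_{k+1}$, and (R2) holds by Lemma 3. ∎

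With Lemma 4(2), this proves the upper bound for B(1), including for directed relations.

### 4.4 Uncountable cliques

From now on $E$ is a graph. The next scheme is modelled on Velleman's simplified morasses [V] and Todorčević's construction schemes [T]. We prove everything we need about it.

Each $N_k$ is linearly ordered, and $N_0$ is a singleton. Let

$$N_{k+1}=\{(*,v):v\in N_k\}\ \cup\ \{(r,v):r,v\in N_k,\ r\le v\},$$

ordered lexicographically with $*$ least. The parent of a node is its second coordinate. Nodes $(*,v)$ are *old*, and the others are *new*. Every old node precedes every new node.

Define increasing maps $N_k\to N_{k+1}$, called *embeddings*, by

$$f_*(v)=(*,v),\qquad f_r(v)=\begin{cases}(*,v)&\text{if }v<r,\\(r,v)&\text{if }v\ge r\end{cases}\qquad(r\in N_k).$$

Each embedding $f$ satisfies $\pi f(v)=v$, and each node of $N_{k+1}$ lies in the image of some embedding. The quiet pairs are the pairs $(f(u),f(v))$ with $f$ an embedding and $u<v$. The definition directly gives the following.

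> **(Q)** For every embedding $f$ and every $b\in N_k$, the nodes $u$ with $(u,f(b))$ quiet are exactly the nodes $f(a)$ with $a<b$.

Hence quietness is transitive, and so is $\lhd$. Write $u\preceq v$ if $u=v$ or $(u,v)$ is quiet. If $u\preceq v$ and $v$ is old, then $u$ is old.

**Lemma 6.** This scheme has a $\lhd$-increasing sequence of threads of length $\omega_1$.

*Proof.* Say that $\alpha$ *rests at step $k$* if $\alpha_{k+1}$ is old. We build the sequence by transfinite recursion, using only threads that rest infinitely often. Start with the thread that always rests.

At a later countable stage, take a nondecreasing cofinal sequence $\alpha^0,\alpha^1,\dots$ among the threads built so far. At a successor stage it may be constant. It suffices to find a thread $\beta$ that rests infinitely often and satisfies $\alpha^n\lhd\beta$ for all $n$.

Choose $k_0<k_1<\cdots$ such that, for each $n$:

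- $\alpha^n$ rests at step $k_n$, and at some step strictly between $k_n$ and $k_{n+1}$;
- $\alpha^i_{k+1}\preceq\alpha^n_{k+1}$ for all $i\le n$ and all $k\ge k_n$.

Define $\beta_{k+1}=f_r(\beta_k)$, where

- $r=*$ if $k<k_0$;
- $r=\beta_k$ if $k=k_n$ for some $n$;
- $r$ is the first coordinate of $\alpha^n_{k+1}$ if $k_n<k<k_{n+1}$.

At level $k_n+1$, the node of $\alpha^n$ is old and that of $\beta$ is new, so the former is smaller. At the steps $k$ with $k_n<k<k_{n+1}$, both threads follow the same embedding. Their order is therefore preserved, and $(\alpha^n_{k+1},\beta_{k+1})$ is quiet. In particular, $\beta$ rests at one of these steps.

At step $k=k_{n+1}$ the thread $\alpha^{n+1}$ rests, and hence so does $\alpha^n$. Since $\alpha^n_k<\beta_k=r$, we have $\alpha^n_{k+1}=f_r(\alpha^n_k)$. So $(\alpha^n_{k+1},\beta_{k+1})$ is quiet at this step too.

By transitivity, $(\alpha^i_{k+1},\beta_{k+1})$ is quiet whenever $i\le n$ and $k_n<k\le k_{n+1}$. For fixed $i$ this covers every $k>k_i$. Thus $\alpha^i\lhd\beta$. ∎

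**Proposition 7.** $E$ has an uncountable clique if and only if this scheme has a realization in $E$.

*Proof.* A realization gives a clique of size $\aleph_1$ by Lemmas 4 and 6.

Conversely, let $X$ be an uncountable clique. For a linear order $N$ with $m$ elements, identify $X^N$ with $X^m$. Call $A\subseteq X^N$ *wide* if it contains all leaves of some nonempty tree of sequences of length at most $m$ in which every sequence of length less than $m$ has uncountably many one-step extensions. By induction on $m$, if a wide set is split into countably many parts, then some part is wide.

We construct positions $p_k$ and wide sets $A_k\subseteq X^{N_k}$ of injective tuples such that:

- $p_k$ is good for $(a_u,a_v)$ for all $a\in A_k$ and $u,v\in N_k$;
- the prefixes $w_k(v):=a_v[0,p_k)$ and the labels $\lambda_k(u,v):=e(a_u,a_v)$ do not depend on $a\in A_k$.

For $k=0$, choose a good position $p$ for each pair $(x,x)$ with $x\in X$. Split $X$ according to $(p,\ x[0,p),\ e(x,x))$, and take an uncountable part.

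Given $A_k$, let $B$ be the set of injective $b\in X^{N_{k+1}}$ such that $b\circ f\in A_k$ for every embedding $f$. To see that $B$ is wide, fix a tree witnessing that $A_k$ is wide, and choose the coordinates of $b$ in increasing order. When we reach coordinate $(r,v)$, where possibly $r=*$, the sequence $(b_{f_r(u)})_{u<v}$ has already been chosen and lies in the tree. We may take any of its uncountably many extensions by an element not yet used.

Let $b\in B$. If $(u,v)$ is quiet, then $b_u$ and $b_v$ are coordinates of one tuple $b\circ f\in A_k$, so $p_k$ is good for $(b_u,b_v)$. We can therefore choose $q>p_k$ that is good for all pairs of coordinates of $b$ and satisfies

$$h_{p_k,q}(b_u,b_v)=e(b_u,b_v)\qquad\text{for all quiet }(u,v).$$

Split $B$ into countably many parts according to $q$, the prefixes $b_v[0,q)$, and the values $e(b_u,b_v)$. Let $A_{k+1}$ be a wide part, and let $p_{k+1}$ be its value of $q$.

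Every node lies in the image of an embedding, so $w_{k+1}(v)$ extends $w_k(\pi v)$. For a quiet pair $(u,v)$ we have $e(b_u,b_v)=\lambda_k(\pi u,\pi v)$, which with the choice of $q$ gives (R1). Condition (R2) follows from Lemma 3, because $b_u$ and $b_v$ are distinct members of $X$ and $p_k$ is good for them. ∎

With Lemma 4(2), this proves the upper bound for B(2).

## 5. A graph whose largest cliques have size ℵ₁

View a word in $\{0,1,\bot\}^\omega$ as a partial function from $\mathbb N$ to $\{0,1\}$. Write $x\sqsubseteq y$ if, for all but finitely many $n$, either $x(n)=\bot$ or $x(n)=y(n)$. Say that $x$ and $y$ *conflict* if $\{x(n),y(n)\}=\{0,1\}$ for some $n$. Define

$$(x,y)\in H\iff x\text{ and }y\text{ conflict, and }(x\sqsubseteq y\text{ or }y\sqsubseteq x).$$

This is an ω-automatic graph. Its definition is modelled on Kunen's condition for special Hausdorff gaps (see [Sc]). We verify Theorem C(2) directly.

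**There is a clique of size $\aleph_1$.** Use the scheme of Section 4.4, and identify $\mathbb N$ with the disjoint union of $N_1,N_2,\dots$. For a thread $\alpha$ and $u\in N_{k+1}$, put

$$z_\alpha(u)=\begin{cases}\bot&\text{if }\pi u>\alpha_k,\\ 1&\text{if }u\preceq\alpha_{k+1},\\ 0&\text{otherwise.}\end{cases}$$

Suppose $(\alpha_{k+1},\beta_{k+1})$ is quiet, as witnessed by an embedding $f$. Let $u\in N_{k+1}$ with $\pi u\le\alpha_k$. By (Q), both $z_\alpha(u)$ and $z_\beta(u)$ equal $1$ if $u=f(\pi u)$, and both equal $0$ otherwise. Thus $\alpha\lhd\beta$ implies $z_\alpha\sqsubseteq z_\beta$.

If $\alpha\ne\beta$, take $k$ with $\alpha_k=\beta_k$ and $\alpha_{k+1}\ne\beta_{k+1}$. At $u=\alpha_{k+1}$ we have $z_\alpha(u)=1$ and $z_\beta(u)=0$, so the two words conflict. Lemma 6 now gives a clique of size $\aleph_1$.

**Each member of a clique has countably many predecessors.** Let $K$ be a clique and $z\in K$. For $x\in K$ with $x\sqsubseteq z$, record the finite set

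$$F=\{n:x(n)\ne\bot,\ x(n)\ne z(n)\}$$

together with the restriction of $x$ to $F$. Two words with the same record do not conflict. So $z$ has only countably many $\sqsubseteq$-predecessors in $K$.

**There is no larger clique.** Suppose $|K|\ge\aleph_2$, and take $A\subseteq K$ of size $\aleph_1$. The members of $A$ have at most $\aleph_1$ predecessors in $K$ in total. So some $z\in K$ is a predecessor of none of them. Then all members of $A$ are predecessors of $z$, a contradiction.

**There is no perfect clique.** A perfect clique $K$ would carry a nonatomic Borel probability measure. The Borel relation $\sqsubseteq$ on $K$ has countable sets of predecessors, so by Fubini's theorem it is null in $K\times K$. So is its inverse. But together they cover $K\times K$, a contradiction. ∎

## 6. From ℵ₂ to a perfect clique

We keep the notation of Section 4.1. Call $(a,d,s,e)\in M^4$ *admissible* if $a=h(u,u)$ for some nonempty word $u$, $ad=a$, and $(s,e)$ is accepting.

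An *$n$-splitter* for such a quadruple is a list of nonempty words $y_1,\dots,y_{2n+2}$ of equal length such that:

- $h(y_i,y_i)=d$ for all $i$;
- $a\cdot h(y_{n+1},y_{n+2})=s$;
- $h(y_i,y_j)=e$ for all other pairs $i<j$.

We call $(y_{n+1},y_{n+2})$ the *middle pair*. Deleting outer words turns an $n$-splitter into an $m$-splitter for any $m<n$.

**Theorem 8.** An ω-automatic graph has a perfect clique if and only if

> $(\ast)$ some admissible quadruple has an $n$-splitter for every $n$.

Moreover, $(\ast)$ holds whenever the graph has a clique of size $\aleph_2$.

The existence of an $n$-splitter is decidable, using the matrices from the proof of Lemma 4. So $(\ast)$ is a finite disjunction of $\Pi^0_1$ conditions, and is itself $\Pi^0_1$. Theorem 8 therefore completes the proofs of Theorems B and C.

### 6.1 Splitters give a perfect clique

We maintain a finite list of words of equal length, starting with the single word $u$. Suppose the list has $m$ entries. To *split* entry $j$, first replace it by two adjacent copies. Then take an $m$-splitter and keep its middle pair, $j-1$ words before that pair, and $m-j$ words after it. Append these $m+1$ words to the $m+1$ entries, in order.

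Proceed in rounds. In each round, split once every entry that was present at the start of the round. This produces a binary tree of words, and hence a continuous map $\alpha\mapsto x_\alpha$ from $\{0,1\}^\omega$ to $\Sigma^\omega$.

For $\alpha<_{\rm lex}\beta$, the pair $(x_\alpha,x_\beta)$ has a factorization with types

$$a,\ d,\dots,d,\ t,\ e,\ e,\dots,$$

where $t$ is the type of a middle pair. Since $ad\cdots dt=at=s$, the pair is in $E$. So the map is injective, and its image is a perfect clique.

### 6.2 A clique of size ℵ₂ gives splitters

Let $X$ be a clique of size $\aleph_2$. After shrinking it, we may assume that $s(x,x)=a$ and $e(x,x)=d$ are constant on $X$. Well-order $X$ in type $\omega_2$.

Put $\gamma(x,y)=(s(x,y),e(x,y))\in C:=M^2$. For $x<y$, call $\gamma(x,y)$ the *colour* of $\{x,y\}$. By Lemma 3, the quadruple $(a,d,s,e)$ is admissible for every colour $(s,e)$ that occurs.

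Fix $n\ge1$. We find an $n$-splitter for one of these quadruples. Since there are finitely many quadruples, this proves $(\ast)$. The aim is a monochromatic list whose two middle members share a prefix that ends at a good position. We obtain it from end-homogeneous sequences in the style of Erdős and Rado, built first upwards and then downwards.

**Step 1: the lower part of the list.** We find $T\subseteq X$ of size $\aleph_2$, and finite sets $Y_c$ below $T$ for $c\in C$, such that:

1. for each $x\in T$, all pairs from $Y_c\cup\{x\}$ have colour $c$;
2. $|Y_c|=n$ for every colour $c$ that occurs within $T$.

Start with $T=X$ and all $Y_c$ empty. Suppose that for some $c$ with $|Y_c|<n$ and some $y\in T$, the set

$$\{x\in T:x>y,\ \gamma(y,x)=c\}$$

has size $\aleph_2$. Then add $y$ to $Y_c$ and replace $T$ by this set. This preserves property 1, and it can happen at most $n|C|$ times.

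When the process stops, each $y\in T$ has at most $\aleph_1$ elements $x>y$ in $T$ with $|Y_{\gamma(y,x)}|<n$. By a recursion of length $\omega_2$, choose an increasing sequence in $T$ that avoids all such pairs. Each stage excludes at most $\aleph_1$ elements. Replacing $T$ by this sequence gives property 2. Let $Y=\bigcup_cY_c$.

**Step 2: thick sets.** Call a subset of $X$ *$0$-thick* if it is nonempty. Call it *$(m+1)$-thick* if it contains $m$-thick sets $B_\xi$, for $\xi<\omega_1$, with $B_\xi$ entirely below $B_\eta$ whenever $\xi<\eta$. We use three facts.

- $T$ is $m$-thick for every $m$, since it has a subset of order type $\omega_1^m$.
- An $(m+1)$-thick set has an element whose predecessors in the set form an $m$-thick set. Any element of $B_1$ will do.
- If an $m$-thick set is split into countably many parts, some part is $m$-thick. This follows by induction on $m$, since one part is selected by uncountably many of the $B_\xi$.

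**Step 3: the upper part of the list.** For finite $F\subseteq X$ and $x\in X$, let $p$ be the least position that is good for all pairs in $(F\cup\{x\})^2$. Put

$$\tau_F(x)=\big(p,\ x[0,p),\ (\gamma(x,z))_{z\in F}\big).$$

For fixed $F$, this function takes countably many values.

Let $L=(n+2)|C|$ and $T_0=T$. For $i=0,\dots,L-1$, given an $(L-i)$-thick set $T_i$, use Step 2 to choose:

- an element $z_i\in T_i$;
- an $(L-i-1)$-thick set $T_{i+1}\subseteq T_i$ below $z_i$ on which $\tau_{F_i}$ is constant, where $F_i=Y\cup\{z_0,\dots,z_i\}$.

Then $z_0>z_1>\cdots>z_{L-1}$, and $\gamma(x,z_i)$ has a constant value $c_i$ for $x\in T_{i+1}$. Choose $i_1<\dots<i_{n+2}$ with a common value $c_{i_j}=c=(s,e)$.

The colour $c$ occurs within $T$, so $|Y_c|=n$. Put $x=z_{i_{n+2}}$ and $x'=z_{i_{n+1}}$. The increasing list

$$Y_c,\quad x,\ x',\quad z_{i_n},\dots,z_{i_1}$$

has $2n+2$ members, and all its pairs have colour $c$.

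**Step 4: the splitter.** Let $F=F_{i_n}$. This set contains every member of the list other than $x$ and $x'$. Both $x$ and $x'$ lie in $T_{i_n+1}$, so $\tau_F(x)=\tau_F(x')$. Hence there is a position $p$ with $x[0,p)=x'[0,p)$ that is good for all pairs from the list, including diagonal pairs, except possibly $(x,x')$ and $(x',x)$.

Choose $q>p$ such that $h_{p,q}(v,w)=e(v,w)$ for all these pairs $(v,w)$, and such that $h_{0,q}(x,x')=s$. Restrict each member of the list to $[p,q)$. The diagonal pairs now have type $d$, and the increasing pairs other than the middle pair have type $e$. For the middle pair,

$$s=h_{0,q}(x,x')=h_{0,p}(x,x)\,h_{p,q}(x,x')=a\cdot h_{p,q}(x,x').$$

So the restricted list is an $n$-splitter.

### 6.3 A perfect clique gives splitters

If CH fails, this follows from Section 6.2. The general case follows by a standard absoluteness argument. We use Mostowski's theorem that $\Pi^1_1$ statements are absolute between transitive models of ZFC containing their parameters [J, Chapter 25].

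A perfect clique is the set of branches of a perfect tree $P\subseteq\Sigma^*$. Represent $E$ by a deterministic parity automaton. The statement "any two distinct branches of $P$ are adjacent" is then $\Pi^1_1$ in $P$. So it remains true after adding $\aleph_2$ Cohen reals.

In that extension $P$ has at least $\aleph_2$ branches, and Section 6.2 shows that $(\ast)$ holds there. Since $(\ast)$ is arithmetical, it also holds in the ground model. This proves Theorem 8. ∎
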